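# Reconstructing Qubit Memory Kernels with a Nearly Optimal Number of Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Memory kernels give a compact description of non-Markovian qubit noise, but extracting one from data is an ill-conditioned problem. Li, Tan, Gucev, and Lidar recently obtained a channel-resolved kernel by fitting a model with up to three $ZZ$-coupled spectator qubits. Here we dispense with the fitted model and determine the measurement cost. For a qubit in any device with bounded two-body interactions and dissipation, a semidefinite program turns single-qubit tomography into the full operator-valued kernel on a window $[0,T]$. The output has a rigorous confidence band and generates completely positive dynamics on that window. If $\Lambda$ is the local interaction strength and the kernel is of order $\Lambda^2$, accuracy $\epsilon\Lambda^2$ takes $\tilde O\big((\Lambda T)^4/\epsilon^2\big)$ shots, whatever the size and initial state of the environment. This is optimal up to logarithms among all idle-evolution protocols, even for three $ZZ$ spectators. We also give a sufficient condition for the spectator kernel to be damped, valid for any number of spectators at any temperature. Damping can fail: three spectators prepared in $|+\rangle$ can produce an exact kernel that grows as $e^{\alpha t}$. The cost then grows as $e^{2\alpha T}$, and this exponent is sharp.

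## I. Introduction

An idle qubit on a superconducting processor remains coupled to neighboring qubits and to material defects. These systems retain information for long times, so the qubit's reduced dynamics often departs from a Gorini-Kossakowski-Lindblad-Sudarshan (GKLS) equation. For a product initial state, an exact replacement is the Nakajima-Zwanzig equation [1],

$$
\dot\rho(t)=\mathcal L\rho(t)+\int_0^t d\tau\,\mathcal K(\tau)\rho(t-\tau). \tag{1}
$$

Several methods infer the kernel $\mathcal K$ from data. The post-Markovian master equation describes it by one scalar function [2]. Transfer tensors and related regressions reconstruct a discrete-time version [3,4]. Li, Tan, Gucev, and Lidar [5] assign a separate function to each eigenmode of $\mathcal L$. To avoid an unstable numerical Laplace inversion, they fit a closed-form model with $N\le3$ dissipative $ZZ$-coupled spectators. They then obtain a damped, oscillatory kernel from the roots of a polynomial of degree $2^N-1$. Adriazola and Roszak [6] fit a matrix-valued kernel by regularized Padé approximation. They prove that their variational problem has a minimizer, and they report that kernel recovery is severely ill conditioned.

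Rigorous guarantees exist for neighboring problems. For classical generalized Langevin equations, Lang and Lu bound the kernel error, in an exponentially weighted $L^2$ norm, by the error in the correlation functions [7]. Conditional finite-sample bounds appear in Ref. [8]. Sample-complexity bounds are also known for the correlation functions of Gaussian baths [9], and for local Lindbladians when all sites are accessible [10,11].

To our knowledge, the number of measurements needed to determine the kernel in Eq. (1) has remained unknown. The kernel of Ref. [5] is exact within the fitted model, but the same work finds signs of couplings that this model omits. Its authors also note that freely chosen mode kernels need not generate completely positive and trace-preserving (CPTP) maps.

In this work, we give a reconstruction that needs neither a fitted model nor a diagonal kernel, is CPTP on the measured window, and has finite-sample error bounds. We prove that its cost is optimal up to logarithms. We also show that the damping observed in Ref. [5] is guaranteed in an explicit parameter range and fails on an open set of parameters. The work is analytical, and we report no experiments or simulations.

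Section II defines the device model and the kernel. Section III analyzes the growth of the spectator kernel. Section IV describes the reconstruction, Section V states the upper and lower bounds on its cost, and Section VI concludes. Proofs are in the appendices.

## II. Preliminaries

We identify a qubit superoperator $\mathcal X$ with its $4\times4$ Pauli transfer matrix $\mathcal X_{ab}=\frac12\mathrm{Tr}[\sigma_a\mathcal X(\sigma_b)]$ and write $\|\cdot\|$ for the matrix operator norm. Convolution is $(f*g)(t)=\int_0^t f(\tau)g(t-\tau)d\tau$, and $\tilde f(z)$ is the Laplace transform. The symbols $\tilde O$ and $\tilde\Theta$ hide logarithmic factors.

### A. Reduced dynamics on a local device

The device consists of the main qubit, labeled $0$, and any finite number of other finite-dimensional sites. In a suitable frame, it evolves under a time-independent generator

$$
\mathcal L_{\rm tot}=\sum_a\mathcal L_a,\qquad \sum_{a\ni q}\|\mathcal L_a\|_\diamond\le\Lambda\quad\text{for every site }q. \tag{2}
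$$

Each $\mathcal L_a$ is a GKLS generator on one or two sites, and $\|\cdot\|_\diamond$ is the diamond norm. Only the number $\Lambda$ is assumed known. The environment starts in an arbitrary state $\rho_E$, which may be entangled and nonstationary.

The reduced map is $\Phi(t)\rho=\mathrm{Tr}_E[e^{t\mathcal L_{\rm tot}}(\rho\otimes\rho_E)]$. A standard counting argument, recalled in Appendix A, gives

$$
\|\Phi^{(m)}(t)\|\le\sqrt2\,m!\,\Lambda^m\qquad(t\ge0,\ m\ge0). \tag{3}
$$

Our upper bound uses only Eq. (3), the condition $\Phi(0)=I$, and the fact that $\Phi(t)$ is CPTP.

### B. Unrestricted and channel-resolved memory kernels

At the level of maps, Eq. (1) reads $\dot\Phi=\mathcal L\Phi+\mathcal K*\Phi$. We take $\mathcal L=\dot\Phi(0)$, the unique baseline for which $\mathcal K$ has no delta function at the origin [5]. Differentiation gives the equivalent equation

$$
\mathcal K=\ddot\Phi-\mathcal L\dot\Phi-\mathcal K*\dot\Phi . \tag{4}
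$$

This is a Volterra equation of the second kind, of a type familiar in chemical physics [12], and it has a unique solution.

We call $(B,\alpha)$, with $B\ge1$ and $\alpha\ge0$, an *envelope* of the kernel if

$$
\|\mathcal K(t)\|\le B\Lambda^2e^{\alpha t}\qquad(0\le t\le T). \tag{5}
$$

By Eqs. (3) and (4) and Grönwall's inequality, every device has the envelope $(5,\sqrt2\Lambda)$.

The channel-resolved model of Ref. [5] is the case in which $\mathcal K(t)$ is diagonal in the eigenbasis of $\mathcal L$, with eigenvalues $k_i(t)$. The normalized coherence $\xi_2(t)=\rho_{01}(t)/\rho_{01}(0)$ then determines the transverse kernel through

$$
\tilde k_2(z)=z-\dot\xi_2(0)-1/\tilde\xi_2(z). \tag{6}
$$

In particular, multiplying $\xi_2$ by $e^{ct}$ multiplies $k_2$ by $e^{ct}$.

## III. Kernel growth in the spectator-$ZZ$ crosstalk model

The envelope controls the cost of reconstruction, so we first examine it in the model of Ref. [5], extended to finite temperature. The Hamiltonian is

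$$
H=-\tfrac12\omega_0Z_0+\tfrac12\sum_{q=1}^NJ_qZ_0Z_q .
$$

The main qubit has intrinsic transverse decay rate $\Gamma_0$. Spectator $q$ relaxes at rate $\Gamma_q$ and is excited at rate $\Gamma_q^\uparrow$. The spectators start in a product state with excited populations $p_q$, and we write $\bar p_q=1-p_q$. The main-qubit populations are Markovian, so $\|\mathcal K(t)\|=|k_2(t)|$.

For every $N$ and all $0<p_q<1$, we show in Appendix B that

$$
|k_2(t)|\le\sqrt{V(V+F)}\;\exp\Big[\Big(\sum_q\eta_q-\Gamma_0\Big)t\Big], \tag{7}
$$

where

$$
V=\sum_q4p_q\bar p_qJ_q^2,\qquad
F=\sum_q\frac{(\Gamma_qp_q-\Gamma_q^\uparrow\bar p_q)^2}{p_q\bar p_q},
$$

$$
\eta_q=\frac12\left[\sqrt{\frac{\Gamma_q^2}{\bar p_q}+\frac{(\Gamma_q^\uparrow)^2}{p_q}}-\Gamma_q-\Gamma_q^\uparrow\right].
$$

No root finding is needed. The rate $\eta_q$ vanishes when the population of spectator $q$ is stationary.

For equatorial spectators at zero temperature ($p_q=\frac12$, $\Gamma_q^\uparrow=0$), the kernel is therefore exponentially damped whenever

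$$
\Gamma_0>\frac{\sqrt2-1}{2}\sum_{q=1}^N\Gamma_q , \tag{8}
$$

whatever the couplings. If the main qubit and three spectators share one relaxation time $T_1$, it suffices that $1/\Gamma_0\le1.6\,T_1$. Since $V\le\Lambda^2$ and $F\le N\Lambda^2$, Eq. (8) gives the envelope $(\sqrt{N+1},0)$.

Some condition on the rates is necessary. Take three equatorial spectators at zero temperature, with

$$
J_1=J_2=J,\qquad\Gamma_1=\Gamma_2=0,\qquad\Gamma_3=\sqrt2J,\qquad 0<J_3\ll J. \tag{9}
$$

Appendix B shows that $|k_2(t)|e^{-\alpha t}$ tends to a positive constant, where

$$
\alpha=\frac{J_3}{8}-\Gamma_0+O(J_3^2/J). \tag{10}
$$

For a sufficiently coherent main qubit, the exact kernel thus grows exponentially although the dynamics is CPTP. The growth persists under small changes of all parameters, including positive $\Gamma_1$ and $\Gamma_2$.

Ng and Rabani observed growing kernels numerically in a central-spin problem [13]. Equation (9) gives a proven instance in the crosstalk model. Under additional algebraic hypotheses, an unstable kernel pole is incompatible with CPTP dynamics [14]. This example shows that an unstable pole alone does not imply an unphysical fit.

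## IV. Reconstruction Setup

The protocol uses ordinary idle-evolution circuits and measures only the main qubit. We assume ideal preparation and readout, and independent shots that each start from $\rho_E$. The parameters are a window with $\Lambda T\ge1$, an even degree $r\ge4$, and a repetition number $\nu$.

### A. Quantum process tomography

Divide $[0,T]$ into $n=\lceil2\Lambda T\rceil$ cells of width $h=T/n$. The probe times are the Chebyshev nodes of each cell,

$$
t_{jl}=jh+\frac h2\left[1+\cos\frac{(2l+1)\pi}{2r+2}\right],\qquad0\le j<n,\quad0\le l\le r .
$$

Polynomial interpolation is used in a similar way to estimate derivatives in Lindbladian learning [10].

One round of tomography consists of twelve shots. For each input $p\in\{0,1,+,+i\}$ and each axis $a\in\{x,y,z\}$, it records an outcome $o_{a,p}=\pm1$. The round yields a matrix with first row $(1,0,0,0)$ and remaining rows

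$$
\big(s_a,\ \ o_{a,+}-s_a,\ \ o_{a,+i}-s_a,\ \ \tfrac12(o_{a,0}-o_{a,1})\big),\qquad s_a=\tfrac12(o_{a,0}+o_{a,1}). \tag{11}
$$

This matrix is an unbiased estimate of $\Phi(t_{jl})$. Let $Y(t_{jl})$ be its average over $\nu$ rounds. The total number of shots is $N_{\rm shots}=12n(r+1)\nu$.

### B. Completely positive fit

Let $\mathsf U$ be the $n\times n$ matrix with ones just below the diagonal and zeros elsewhere. For a matrix function $E$ defined at the probe times, set

$$
[\![E]\!]=\max_{0\le l\le r}\Big\|\sum_{j=0}^{n-1}\mathsf U^j\otimes E(t_{jl})\Big\| . \tag{12}
$$

This measures $E$ as a discrete convolution operator, as in $H_\infty$ system identification [15].

Let $\mathcal C$ be the set of real, continuously differentiable $4\times4$ matrix functions $\Psi$ on $[0,T]$ that are polynomials of degree at most $r$ on each cell, satisfy $\Psi(0)=I$, and are CPTP at every time. This set is convex, compact, and nonempty. The reconstruction has three steps:

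1. **Fit.** Find $\hat\Phi\in\mathcal C$ that minimizes $[\![\hat\Phi-Y]\!]$.
2. **Baseline.** Set $\hat{\mathcal L}=\dot{\hat\Phi}(0)$.
3. **Kernel.** Obtain $\hat{\mathcal K}$ by solving Eq. (4) with $\hat\Phi$ and $\hat{\mathcal L}$. At cell boundaries, take either one-sided limit.

Step 1 is a semidefinite program of size polynomial in $n$ and $r$. Its objective is an operator norm, and every constraint except complete positivity is linear. Complete positivity means that the Choi matrix, a matrix polynomial, is positive semidefinite on each cell. For even $r$, a real symmetric matrix polynomial of degree at most $r$ is positive semidefinite on $[0,h]$ exactly when it equals $\Sigma_0(s)+s(h-s)\Sigma_1(s)$, where $\Sigma_0$ and $\Sigma_1$ are matrix sums of squares of degrees at most $r$ and $r-2$ [16]. The Hermitian case follows by the usual real embedding.

Whatever the data, the solution of Eq. (1) with $(\hat{\mathcal L},\hat{\mathcal K})$ is $\hat\Phi$, which is CPTP on $[0,T]$. Moreover, $\hat{\mathcal L}$ is a GKLS generator, because $e^{t\hat{\mathcal L}}=\lim_{m\to\infty}\hat\Phi(t/m)^m$ is CPTP.

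## V. Results

We now (i) bound the error of the reconstructed kernel, (ii) show that its cost is optimal for bounded kernels, and (iii) determine the cost for the growing kernel of Section III.

### A. Error of the reconstructed kernel

For a failure probability $0<\delta<1$, define

$$
\theta=20\sqrt{\frac n\nu\ln\frac{8n(r+1)}\delta},\qquad
b=350(\Lambda T)^2r^24^{-r},\qquad
\Delta=73\,r^4c_r(\theta+nb), \tag{13}
$$

where $c_r=1+\frac2\pi\ln(r+1)$. Here $\theta$ accounts for shot noise and $b$ for polynomial approximation.

**Result 1.** *Consider any device satisfying Eq. (2), and suppose $b\le1$. With probability at least $1-\delta$, we have $\|\hat{\mathcal L}-\mathcal L\|\le\Delta\Lambda$, and*

$$
\|\hat{\mathcal K}(t)-\mathcal K(t)\|\le2(3+B)^2(\Lambda T)\,\Delta\;\Lambda^2e^{\alpha t}\qquad(0\le t\le T) \tag{14}
$$

*for every envelope $(B,\alpha)$ of either $\mathcal K$ or $\hat{\mathcal K}$ such that $(3+B)(\Lambda T)\Delta\le\frac12$. In particular, if $\mathcal K$ has envelope $(B,\alpha)$ and $0<\epsilon\le1$, then error at most $\epsilon\Lambda^2e^{\alpha t}$ is achieved with*

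$$
N_{\rm shots}=\tilde O\!\left(\frac{B^4(\Lambda T)^4}{\epsilon^2}\right). \tag{15}
$$

The proof is in Appendices C and D. Its main step is an exact identity for the kernel error, whose dominant term is $\mathcal K*(\hat\Phi-\Phi)*\hat{\mathcal K}$. The identity avoids the factor $e^{O(\Lambda T)}$ that Grönwall's inequality would introduce. It also explains the choice of Eq. (12): in that norm, independent errors from $n$ cells accumulate as $\sqrt n$ rather than $n$.

An envelope of $\hat{\mathcal K}$ can be read off from the output, so Eq. (14) is a confidence band that requires no prior knowledge of the kernel. The band covers every matrix element. It therefore also tests the diagonal ansatz and the prediction $k_1=0$ of Ref. [5].

### B. Optimality of the measurement cost

An *idle-evolution protocol* is any procedure that accesses the device through at most $N_{\rm shots}$ uses of the channels $\Phi(t)$. It may choose arbitrary times $t\ge0$ adaptively, and it may use entangled ancillas, quantum memory, and joint measurements.

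**Result 2.** *There are absolute constants $c,C_0>0$ with the following property. Let $\Lambda T\ge C_0$ and $0<\epsilon\le1/300$. Suppose an idle-evolution protocol estimates $k_2$ within $\epsilon\Lambda^2$ on $[0,T]$, with probability at least $2/3$, for every three-spectator $ZZ$ model satisfying Eq. (2) and $|k_2(t)|\le\Lambda^2e^{-t/T}$. Then*

$$
N_{\rm shots}\ge c\,\frac{(\Lambda T)^4}{\epsilon^2}. \tag{16}
$$

The proof, in Appendix E, compares two devices that differ only in a small excited population $m$ of one spectator. This population adds a weak spectral line at a frequency where $\tilde\xi_2$ vanishes in the absence of damping. The signal changes by $O(m)$, while the kernel changes by a fraction of order $m(\Lambda T)^2$.

Equations (15) and (16) match. In the worst case, knowing that the three-spectator model is correct therefore saves at most logarithmic factors.

The two results also determine the cost on the whole half-line for kernels with $\|\mathcal K(t)\|\le\Lambda^2e^{-t/\tau}$ and $\Lambda\tau\ge C_0$. For the upper bound, take $T=\tau\ln(1/\epsilon)$ and estimate the later kernel by zero. For the lower bound, take $T=\tau$. The cost is $\tilde\Theta\big((\Lambda\tau)^4/\epsilon^2\big)$.

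### C. Cost of a growing kernel

**Result 3.** *Fix the parameters in Eq. (9), with $J_3/J$ sufficiently small and $\alpha>0$. Let only $p_3$ be unknown, with $|p_3-\frac12|\le1/(\Lambda T)$. There is a constant $c'>0$ such that, for all sufficiently large $T$ and all $0<\epsilon\le1$, an idle-evolution protocol that estimates $k_2(T)$ within $\epsilon\Lambda^2$ with probability at least $2/3$ needs*

$$
N_{\rm shots}\ge c'\,\frac{(\Lambda T)^2e^{2\alpha T}}{\epsilon^2}. \tag{17}
$$

Appendix E proves this and shows that these devices share an envelope $(B,\alpha)$ with $B$ independent of $T$. Applying Result 1 with $\epsilon e^{-\alpha T}$ in place of $\epsilon$ gives a cost of $e^{2\alpha T}/\epsilon^2$, times a polynomial in $\Lambda T$ and $\log(1/\epsilon)$. The exponent in Eq. (17) is therefore sharp.

## VI. Conclusions

The memory kernel of a qubit can be reconstructed from single-qubit tomography without a microscopic model of its environment. The reconstruction is CPTP on the measured window and has a computable error band. For bounded kernels its cost, $\tilde\Theta\big((\Lambda T)^4/\epsilon^2\big)$, is the best possible. In the spectator-$ZZ$ model, Eq. (8) guarantees this regime. Outside that range the exact kernel can grow, and reconstruction to a fixed absolute accuracy can be exponentially expensive.

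Three limitations remain. First, the constants and logarithmic factors in Eq. (13) are conservative, so it establishes the scaling rather than a practical shot budget. Second, preparation and readout errors are not corrected. A bias of norm at most $s$ in each $Y(t_{jl})$ adds $ns$ to $\theta$. Third, the lower bounds do not cover direct measurements of the environment or control pulses applied during the idle period. Whether such pulses can improve on the fourth power of $\Lambda T$ is open.

## Appendix A: Derivative bounds from locality

Expand the $m$th derivative as

$$
\Phi^{(m)}(t)\rho=\sum_{a_1,\dots,a_m}\mathrm{Tr}_E\big[\mathcal L_{a_1}\cdots\mathcal L_{a_m}e^{t\mathcal L_{\rm tot}}(\rho\otimes\rho_E)\big].
$$

Suppose the support of $a_i$ is disjoint from $\{0\}\cup a_1\cup\dots\cup a_{i-1}$. Then $\mathcal L_{a_i}$ commutes to the far left, where the partial trace annihilates it.

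In a surviving term, each $a_i$ therefore meets this set. By induction the set has at most $i$ sites, so the diamond norms of the allowed $\mathcal L_{a_i}$ sum to at most $i\Lambda$. Hence $\|\Phi^{(m)}(t)\|_\diamond\le m!\Lambda^m$.

For a qubit operator $X$, we have $\|\mathcal X(X)\|_2\le\|\mathcal X(X)\|_1\le\sqrt2\|\mathcal X\|_\diamond\|X\|_2$. This proves Eq. (3).

## Appendix B: Spectator-$ZZ$ kernel

### 1. Damping bound

Consider the spectator operator $\langle0|\rho_{\rm tot}|1\rangle$, where the matrix element is taken on the main qubit. Its diagonal entries obey the classical rate equations of the spectators, with the additional diagonal term $i\omega_0-\Gamma_0-i\sum_qJ_qZ_q$. Pure dephasing of the spectators does not affect these entries. Summing them gives the known product form [5,17],

$$
\xi_2(t)=e^{(i\omega_0-\Gamma_0)t}\prod_q\phi_q(t),\qquad
\phi_q(t)=(\bar p_q,\;p_q)\,e^{tG_q}\binom11,
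$$

$$
G_q=\begin{pmatrix}-\Gamma_q^\uparrow-iJ_q&\Gamma_q^\uparrow\\ \Gamma_q&-\Gamma_q+iJ_q\end{pmatrix}.
$$

Conjugate $G_q$ by $\mathrm{diag}(\sqrt{\bar p_q},\sqrt{p_q})$. Then $\phi_q=\langle v_q,e^{tA_q}v_q\rangle$, where $v_q=(\sqrt{\bar p_q},\sqrt{p_q})^T$ and

$$
A_q=\begin{pmatrix}-\Gamma_q^\uparrow-iJ_q&\Gamma_q^\uparrow\sqrt{\bar p_q/p_q}\\ \Gamma_q\sqrt{p_q/\bar p_q}&-\Gamma_q+iJ_q\end{pmatrix}.
$$

The largest eigenvalue of $(A_q+A_q^\dagger)/2$ is $\eta_q$.

Let $A$ be the Kronecker sum of the $A_q$, let $v=\bigotimes_qv_q$, and let $Q=I-vv^\dagger$. Following Mori [1], write $e^{tA}v=\phi(t)v+y(t)$ with $y\perp v$, so that $\phi=\prod_q\phi_q$. Then

$$
\dot\phi=\langle v,Av\rangle\phi+\langle v,Ay\rangle,\qquad\dot y=QAQ\,y+\phi\,QAv,\qquad y(0)=0 .
$$

Eliminating $y$ gives

$$
k_2(t)=e^{(i\omega_0-\Gamma_0)t}\big\langle QA^\dagger v,\;e^{tQAQ}QAv\big\rangle .
$$

Since $\mathrm{Re}\langle x,Ax\rangle\le(\sum_q\eta_q)\|x\|^2$, the norm of $e^{tQAQ}$ on the range of $Q$ is at most $e^{t\sum_q\eta_q}$.

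With $v_q^\perp=(\sqrt{p_q},-\sqrt{\bar p_q})^T$, direct multiplication gives

$$
\langle v_q^\perp,A_qv_q\rangle=-2iJ_q\sqrt{p_q\bar p_q},\qquad
\langle v_q,A_qv_q^\perp\rangle=\frac{\Gamma_qp_q-\Gamma_q^\uparrow\bar p_q}{\sqrt{p_q\bar p_q}}-2iJ_q\sqrt{p_q\bar p_q}.
$$

The $N$ vectors obtained from $v$ by replacing one factor $v_q$ with $v_q^\perp$ are orthonormal. Thus $\|QAv\|^2=V$ and $\|QA^\dagger v\|^2=V+F$. The Cauchy-Schwarz inequality proves Eq. (7).

### 2. Exponential growth

Use the parameters of Eq. (9) in units $J=1$, and write $j=J_3$ and $p=p_3$. The frequency $\omega_0$ changes $k_2$ only by a phase, so set $\omega_0=j$. The product form becomes

$$
\xi_2(t)=e^{-\Gamma_0t}\cos^2t\,\big(1-a+ae^{-wt}\big),\qquad w=\sqrt2-2ij,\qquad a=-\frac{2ijp}{w}.
$$

With $x=z+\Gamma_0$,

$$
\tilde\xi_2=(1-a)g(x)+a\,g(x+w),\qquad g(x)=\frac{x^2+2}{x(x^2+4)}.
$$

Over the common denominator, the numerator is the monic quintic

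$$
(1-a)(x^2+2)(x+w)\big[(x+w)^2+4\big]+a\big[(x+w)^2+2\big]x(x^2+4).
$$

At $j=0$ its roots are $\pm i\sqrt2$, $-\sqrt2$, and $-\sqrt2\pm2i$, all simple. Near $(j,p)=(0,\frac12)$, partial fractions in Eq. (6) therefore give

$$
k_2(t)=\sum_{s=1}^5d_s\,e^{(x_s-\Gamma_0)t}, \tag{B1}
$$

with roots $x_s$ and coefficients $d_s$ that are analytic in $(j,p)$.

The roots near $\pm i\sqrt2$ move by $-a\,g(\sqrt2\pm i\sqrt2)/g'(\pm i\sqrt2)+O(j^2)$. Using

$$
g'(\pm i\sqrt2)=1,\qquad g(\sqrt2\pm i\sqrt2)=\frac{2\mp i}{4\sqrt2},\qquad -a=\sqrt2\,ijp+O(j^2),
$$

we obtain

$$
x_\pm=\pm i\sqrt2+\frac{jp}{4}(\pm1+2i)+O(j^2). \tag{B2}
$$

For small $j>0$, the root $x_+$ has positive real part and the other four have negative real parts. Its coefficient is $d_+=-1/g'(i\sqrt2)+O(j)=-1+O(j)$, which is nonzero. Setting $p=\frac12$ and $\alpha=\mathrm{Re}\,x_+-\Gamma_0$ proves Eq. (10).

Finally, $|\xi_2|\le1$ for all physical parameters. Hence $\tilde\xi_2$ is holomorphic in $\mathrm{Re}\,z>0$ and depends continuously on the parameters, uniformly on compact sets. By Hurwitz's theorem, a zero in this half-plane survives small parameter changes. By Eq. (6), so does the unstable pole of $\tilde k_2$.

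## Appendix C: Stability of the kernel under changes of the dynamics

In this appendix and the next, $\Lambda=1$ and $T\ge1$. For a matrix function $D$, let $\|D\|_\infty=\sup_{[0,T]}\|D(t)\|$. Let $\|D\|_{\rm conv}$ be the norm of the operator $f\mapsto D*f$ on $L^2([0,T];\mathbb C^4)$.

Put $D=\hat\Phi-\Phi$. Appendix D shows that, with probability at least $1-\delta$,

$$
\max\big\{\|D\|_\infty,\ \|\dot D\|_\infty,\ \|\ddot D\|_\infty,\ \|D\|_{\rm conv}\big\}\le\Delta . \tag{C1}
$$

Here we deduce Result 1 from Eq. (C1). The bound on $\hat{\mathcal L}-\mathcal L=\dot D(0)$ is immediate.

### 1. Exact error identity

Continue $\Phi$ and $\hat\Phi$ linearly beyond $T$. This leaves both kernels unchanged on $[0,T]$, and Grönwall's inequality shows that all Laplace transforms exist for large $\mathrm{Re}\,z$.

We have $\tilde\Phi^{-1}=z-\mathcal L-\tilde{\mathcal K}$, and likewise for $\hat\Phi$. The identity $X^{-1}-W^{-1}=X^{-1}(W-X)W^{-1}$ gives

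$$
\hat{\mathcal L}-\mathcal L+\tilde{\hat{\mathcal K}}-\tilde{\mathcal K}=(z-\mathcal L-\tilde{\mathcal K})\,\tilde D\,(z-\hat{\mathcal L}-\tilde{\hat{\mathcal K}}).
$$

Because $D(0)=0$, the transforms of $\dot D$ and $\ddot D$ are $z\tilde D$ and $z^2\tilde D-(\hat{\mathcal L}-\mathcal L)$. Inverting the transform gives

$$
\begin{aligned}
\hat{\mathcal K}-\mathcal K={}&\ddot D-\mathcal L\dot D-\dot D\hat{\mathcal L}+\mathcal LD\hat{\mathcal L}\\
&-\mathcal K*(\dot D-D\hat{\mathcal L})-(\dot D-\mathcal LD)*\hat{\mathcal K}\\
&+\mathcal K*D*\hat{\mathcal K}.
\end{aligned} \tag{C2}
$$

### 2. Error bound

Multiply Eq. (C2) by $e^{-\alpha t}$, which distributes over convolutions. Let $B_1$, $B_2$, and $\mathcal E$ be the suprema on $[0,T]$ of $e^{-\alpha t}\|\mathcal K\|$, $e^{-\alpha t}\|\hat{\mathcal K}\|$, and $e^{-\alpha t}\|\hat{\mathcal K}-\mathcal K\|$. All three are finite.

The hypothesis of Result 1 implies $\Delta\le\frac12$, so $\|\mathcal L\|$ and $\|\hat{\mathcal L}\|$ are at most $2$. The first line of Eq. (C2) then contributes at most $9\Delta$, and the second at most $3\Delta T(B_1+B_2)$.

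For the third line, we first note that $\|e^{-\alpha t}D\|_{\rm conv}\le\|D\|_{\rm conv}$. Indeed, for $\alpha>0$ and $t\ge0$,

$$
e^{-\alpha t}=\int_{\mathbb R}\frac{\alpha\,e^{iyt}}{\pi(\alpha^2+y^2)}\,dy
$$

is an average of phases. Multiplying $D$ by $e^{iyt}$ conjugates its convolution operator by a unitary.

Now take a matrix element of the weighted triple convolution between unit vectors. The two outer factors become vector functions with $L^2$ norms at most $B_1\sqrt T$ and $B_2\sqrt T$. By the Cauchy-Schwarz inequality, the third line contributes at most $\Delta TB_1B_2$. Altogether,

$$
\mathcal E\le\Delta T(3+B_1)(3+B_2).
$$

If one of $B_1,B_2$ is at most $B$, the other is at most $B+\mathcal E$. Therefore

$$
\mathcal E\le\Delta T(3+B)^2+\Delta T(3+B)\,\mathcal E\le\Delta T(3+B)^2+\tfrac12\mathcal E,
$$

which proves Eq. (14).

### 3. Number of shots

For error $\epsilon e^{\alpha t}$, it suffices that $\Delta\le\epsilon/[2T(3+B)^2]$. This also implies both smallness conditions in Result 1. The term proportional to $nb$ in $\Delta$ is below half of this value for some $r=O(\log(2BT/\epsilon))$. The term proportional to $\theta$ is below the other half for some $\nu=O\big(r^8c_r^2B^4T^3\epsilon^{-2}\ln(nr/\delta)\big)$. Hence

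$$
N_{\rm shots}=O\big(r^9c_r^2\,B^4T^4\epsilon^{-2}\ln(nr/\delta)\big),
$$

which is Eq. (15).

## Appendix D: Statistical error of the completely positive fit

We prove Eq. (C1) in three steps. Note that $\frac13\le h\le\frac12$.

### 1. Shot noise

Each row in Eq. (11) has squared length at most $9$. A one-round estimate therefore differs from its mean by at most $\sqrt{28}+\sqrt2<7$ in norm. For fixed $l$, the matrix $\sum_j\mathsf U^j\otimes(Y-\Phi)(t_{jl})$ is a sum of $n\nu$ independent, centered matrices, each of norm at most $7/\nu$.

We use the matrix Hoeffding inequality [18]. For independent, centered, Hermitian $d\times d$ matrices with $\|X_i\|\le a_i$, it states that

$$
\Pr\Big[\lambda_{\max}\Big(\sum_iX_i\Big)\ge s\Big]\le d\exp\Big(-\frac{s^2}{8\sum_ia_i^2}\Big).
$$

Apply it to the Hermitian dilations, with $d=8n$ and $\sum_ia_i^2=49n/\nu$. A union bound over $l$ gives

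$$
[\![Y-\Phi]\!]\le\theta \tag{D1}
$$

with probability at least $1-\delta$.

### 2. A CPTP approximation of the true dynamics

On each cell, replace $\ddot\Phi$ by its Taylor polynomial of degree $r-3$ about the midpoint. By Eq. (3), the error is at most

$$
\sqrt2\,\frac{r!}{(r-2)!}\,4^{-(r-2)}\le\zeta,\qquad\zeta=23\,r^24^{-r}.
$$

Integrate twice, starting from the initial values $I$ and $\mathcal L$. The result $P$ is real, trace preserving, continuously differentiable, and of degree at most $r-1$ on each cell. The difference $R=P-\Phi$ satisfies $\|\ddot R\|\le\zeta$, $\|\dot R\|\le\zeta t$, and $\|R\|\le\zeta t^2/2$.

Let $\Pi=\mathrm{diag}(1,0,0,0)$ be the completely depolarizing channel, and set $\beta=2\zeta T$. The condition $b\le1$ ensures $\beta T\le1$. Define

$$
\Psi=(1-\beta t)P+\beta t\,\Pi=(1-\beta t)\Phi+\big[\beta t\,\Pi+(1-\beta t)R\big].
$$

The unnormalized Choi matrix of $\Pi$ is $I/2$. The Choi matrix of $R$ has the same Frobenius norm as $R$, so its operator norm is at most $2\|R\|\le\zeta t^2\le\beta t/2$. The bracket is therefore completely positive, and $\Psi\in\mathcal C$.

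Next, let $W=\Psi-\Phi=(1-\beta t)R+\beta t(\Pi-\Phi)$. The matrix $\Phi-\Pi$ is $\Phi$ with its first row set to zero, so its norm is at most $\sqrt2$. The product rule and Eq. (3) give

$$
\begin{aligned}
\|W\|_\infty&\le(\tfrac12+2\sqrt2)\,\zeta T^2,\\
\|\dot W\|_\infty&\le(\tfrac32+4\sqrt2)\,\zeta T^2,\\
\|\ddot W\|_\infty&\le(3+8\sqrt2)\,\zeta T^2 .
\end{aligned}
$$

All three are at most $15\zeta T^2\le b$. Consequently $[\![W]\!]\le nb$ and $\|W\|_{\rm conv}\le Tb\le nb$.

### 3. From probe times to all times

On the event (D1), we have $[\![\Psi-Y]\!]\le\theta+nb$. Since $\hat\Phi$ is a minimizer, the difference $E=\hat\Phi-\Psi$ satisfies

$$
[\![E]\!]\le2(\theta+nb).
$$

Let $\psi_l$ be the Lagrange polynomials for the nodes of the first cell, extended by zero outside $[0,h)$. For Chebyshev nodes, $\sum_l|\psi_l(t)|\le c_r$ [19]. Because $E$ has degree at most $r$ on each cell,

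$$
E(t)=\sum_{j,l}E(t_{jl})\,\psi_l(t-jh). \tag{D2}
$$

Each $E(t_{jl})$ is a block of a matrix in Eq. (12), so $\|E\|_\infty\le c_r[\![E]\!]$.

Markov's inequality [19] states that $\|f'\|_\infty\le(2r^2/h)\|f\|_\infty$ for a real polynomial of degree at most $r$ on an interval of length $h$. Applying it to matrix elements between real unit vectors gives

$$
\|\dot E\|_\infty\le6r^2c_r[\![E]\!],\qquad\|\ddot E\|_\infty\le36r^4c_r[\![E]\!].
$$

Under the identification $L^2[0,T]\cong\mathbb C^n\otimes L^2[0,h]$, a delay by $h$ acts as $\mathsf U\otimes I$. By Eq. (D2), convolution with $E$ is therefore a sum over $l$ of convolution with $\psi_l$ followed by the $l$th matrix in Eq. (12). Young's inequality gives

$$
\|E\|_{\rm conv}\le[\![E]\!]\sum_l\|\psi_l\|_{L^1}\le h\,c_r[\![E]\!].
$$

Finally, $D=E+W$. Each quantity in Eq. (C1) is thus at most $72r^4c_r(\theta+nb)+nb\le\Delta$. This completes the proof of Result 1.

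## Appendix E: Lower bounds

### 1. Reduction to coin flips

We use the classical simulation of channels from quantum metrology [20]. Suppose two devices have reduced maps

$$
\tfrac12\Phi_+(t)+\tfrac12\Phi_-(t)\qquad\text{and}\qquad\tfrac{1+\kappa}2\Phi_+(t)+\tfrac{1-\kappa}2\Phi_-(t),
$$

where $\Phi_\pm(t)$ are CPTP for all $t$. Each shot can be simulated by flipping a coin and then applying $\Phi_+(t)$ or $\Phi_-(t)$. The bias does not depend on $t$, so all coins can be flipped in advance. The output of any idle-evolution protocol is then the same randomized function of $N_{\rm shots}$ coins for both devices.

The relative entropy per coin is at most $\kappa^2$. Identifying each device correctly with probability $2/3$ requires total variation distance at least $1/3$. Pinsker's inequality therefore gives

$$
N_{\rm shots}\ge\frac{2}{9\kappa^2}. \tag{E1}
$$

### 2. Proof of Result 2

*The devices.* Choose units with $\Lambda=7$, and suppose $T\ge1$. Take $\omega_0=1$, couplings $(J_1,J_2,J_3)=(1,3,1)$, and populations $(\frac12,\frac12,m)$. The only dissipation is pure dephasing of the main qubit, with $\Gamma_0=1/T$. Equation (2) holds, and

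$$
\xi_2(t)=e^{-t/T}f_m(t),\qquad f_m(t)=\cos t\,\cos3t\,\big(1-m+me^{2it}\big).
$$

Let $g_m$ be the kernel associated with $f_m$ by Eq. (6), so that $k_2=e^{-t/T}g_m$. Equation (7) gives $|g_m|\le11$. For $m=0$, this follows by omitting the third spectator, which then only shifts the frequency. All these devices thus belong to the class in Result 2. We compare population $0$ with a small population $m>0$.

*The dynamics are close.* For real $s$ with $|s|\le\frac15$,

$$
|f_s|^2=\cos^2t\,\cos^23t\,\big[1-4s(1-s)\sin^2t\big]\le\cos^2t\,(1+\sin^2t)\le1 .
$$

A pure-dephasing map is CPTP exactly when its coherence factor has modulus at most one. The factors $e^{-t/T}f_{\pm1/5}$ therefore define channels $\Phi_\pm(t)$. Since $f_s$ is affine in $s$, Eq. (E1) applies for $m\le\frac15$ with $\kappa=5m$.

*The kernels are far apart.* Write $f_m=f_0+mu$, where $u=f_0\,(e^{2it}-1)$ and $f_0=\frac12(\cos2t+\cos4t)$. For real $z>0$,

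$$
0<\tilde f_0(z)=\frac z2\Big(\frac1{z^2+4}+\frac1{z^2+16}\Big)\le\frac{5z}{32}.
$$

Also, $\tilde u(z)=1/(4z)+O(1)$ as $z\to0$. Fix $z_0\in(0,\frac14]$ such that $1/(5z)\le|\tilde u(z)|\le1/(3z)$ for $0<z\le z_0$.

For such $z$ and for $m\le z^2$, we have $|\tilde f_m(z)|\le z/2$. Since $\dot f_m(0)=2im$, Eq. (6) gives

$$
|\tilde g_m(z)-\tilde g_0(z)|=\left|\frac{m\tilde u}{\tilde f_0\tilde f_m}-2im\right|\ge\frac{64m}{25z^3}-2m\ge\frac{2m}{z^3}. \tag{E2}
$$

Now apply the scalar form of Eq. (C2) with $D=mu$. The functions $u$, $\dot u$, $\ddot u$, $g_0$, and $g_m$ are uniformly bounded, so

$$
|g_m(t)-g_0(t)|\le Cm(1+t)^2\qquad(t\ge0)
$$

for an absolute constant $C$. Choose an absolute constant $M\ge1$ with $4C\int_M^\infty s^2e^{-s}ds\le1$. Assume $T\ge M/z_0$, which fixes $C_0$, and set

$$
z=M/T,\qquad m=300\,\epsilon z^2 .
$$

Then $z\le z_0$ and $m\le z^2<\frac15$.

Times $t>T$ contribute at most $m/z^3$ to the Laplace integral in Eq. (E2). The interval $[0,T]$ must therefore contribute at least $m/z^3$. Since $\int_0^Te^{-zt}dt\le1/z$,

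$$
\sup_{[0,T]}|g_m-g_0|\ge m/z^2=300\epsilon .
$$

The two physical kernels thus differ somewhere on $[0,T]$ by at least $300\epsilon/e>98\epsilon=2\epsilon\Lambda^2$. An estimate accurate to $\epsilon\Lambda^2$ identifies the device. Equation (E1), with $\kappa=1500\,\epsilon M^2/T^2$, proves Eq. (16).

### 3. Proof of Result 3

Use the notation of Appendix B.2 with $j$ fixed. The reduced map is affine in $p$ and is CPTP at $p=0$ and $p=1$. For the devices with $p=\frac12$ and $p=\frac12+m$, Eq. (E1) therefore applies with $\kappa=2m$.

For $p$ in a fixed neighborhood of $\frac12$, the four decaying terms in Eq. (B1) and their $p$-derivatives are bounded uniformly in time. The remaining exponent changes by $O(|p-\frac12|)$. All devices in Result 3 therefore share an envelope $(B,\alpha)$ with $B$ independent of $T$.

By Eq. (B2) and analyticity, $\partial_px_+=j(1+2i)/4+O(j^2)$ is nonzero. Let $c_1=|d_+\,\partial_px_+|>0$, evaluated at $p=\frac12$. For large $T$ and $mT\le1$, Taylor expansion in $m$ gives

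$$
\big|k_2(T)|_{p=1/2+m}-k_2(T)|_{p=1/2}\big|\ge e^{\alpha T}\big(c_1mT-C_1m-C_1m^2T^2\big)-C_1m ,
$$

with $C_1$ independent of $m$ and $T$.

Choose $m=6\epsilon\Lambda^2e^{-\alpha T}/(c_1T)$. Then $mT\to0$ as $T\to\infty$, uniformly in $\epsilon\le1$. For large $T$, the second device lies in the stated family, and the right-hand side is at least $\frac12c_1mTe^{\alpha T}=3\epsilon\Lambda^2$. An estimate accurate to $\epsilon\Lambda^2$ again identifies the device, and Eq. (E1) proves Eq. (17).
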